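# Exact Completeness of Theta Series for Singular Modular Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The basis problem asks whether the modular forms of a given weight and level are spanned by theta series of the same level. A Siegel modular form of degree $n$ and weight $r/2$ is singular when $r<n$. For such forms, Freitag (1991) gave a positive answer at every level under the additional assumption $n\ge 2r$, leaving the range $r<n<2r$ open.

In this work, we remove the assumption. The result holds at every level, in integral and half-integral weight, and for vector-valued forms. We also determine all linear relations among the theta series and obtain a closed dimension formula. The method has parallels with the pseudoprobability proof, by Coregliano, Jeronimo and Jones, that linear programming hierarchies for linear codes are exactly complete.

## 1 Introduction

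Let $\Lambda$ be a positive definite integral lattice of rank $r$ with dual $\Lambda^*$. Given $X_0\in(\Lambda^*)^n$ and a harmonic form $P$, the theta series
$$\theta_{\Lambda,X_0,P}(Z)=\sum_{X\in X_0+\Lambda^n}P(X)\,e^{2\pi i\operatorname{tr}(Q(X)Z)}$$
is a Siegel modular form of degree $n$ and weight $r/2$. Here $Q(X)$ is half the Gram matrix of $X$. When $r<n$, all of these Gram matrices are singular. In fact, every modular form of weight $r/2<n/2$ has its Fourier coefficients supported on singular matrices [Res75, Fre91]. It is then natural to ask whether theta series account for all such forms.

For the full modular group they do [Fre77]. For congruence subgroups, Howe [How81] showed by representation theory that singular forms are combinations of theta series. Adelic methods of this kind typically leave the level of the theta series unspecified (see the discussion in [BFS99]). They therefore give neither a finite generating set nor a dimension. Freitag's monograph obtains both in part of the singular range.

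**Theorem 1.1** ([Fre91], informal). *If $n\ge2r$, then every singular modular form of level $q$ is a linear combination of theta series of level $q$.*

Freitag notes in [Fre94] that the restriction $n\ge 2r$ would disappear if a certain combinatorial "fundamental lemma" could be proved without it. To our knowledge, the range $r<n<2r$ has remained open for general $q$. Its first case is weight $1$ in degree $3$.

Our first result covers the whole singular range. We write $\Gamma[q]$ for the principal congruence subgroup and $\Gamma[q,2q]$ for Igusa's subgroup. Forms may be vector-valued, as defined in Section 2.

**Theorem 1.2.** *Let $1\le r<n$ and $q\ge1$.*

1. *Every form of weight $r/2$ on $\Gamma[q,2q]$ with the theta multiplier is a linear combination of series $\theta_{\Lambda,X_0,P}$ with $q\Lambda^*\subseteq\Lambda$.*
2. *Every form of weight $r/2$ on $\Gamma[q]$ is a linear combination of series $\theta_{\Lambda,X_0,P}$ with $q(x,x)\in2\mathbb Z$ for all $x\in\Lambda^*$. Here either $r$ is even and the multiplier is trivial, or $q$ is even and it is the theta multiplier.*

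These generators are linearly dependent. Isometric lattices give the same series, and the series of an integral overlattice of $\Lambda$ are sums of series of $\Lambda$. Call a function on $(\Lambda^*/\Lambda)^n$ *new* if it is orthogonal to all functions coming from proper integral overlattices. Our second result says that there are no further relations.

**Theorem 1.3.** *Let $1\le r<n$. Every form of weight $r/2$ on a congruence subgroup has a unique expansion $F=\sum_\Lambda\theta(f_\Lambda)$. The sum is finite and runs over isometry classes of integral lattices of rank $r$. Each $f_\Lambda$ is a new, $O(\Lambda)$-equivariant function with values in harmonic forms.*

Möbius inversion turns this expansion into a dimension formula (Theorem 5.1). For example, the forms of weight $1$ on $\Gamma[9]\subset\mathrm{Sp}_6(\mathbb Z)$ form a space of dimension $1834$.

**Proof Outline.** For comparison, we first recall the argument of [CJJ23]. A solution of the level-$\ell$ hierarchy is a function on $\ell$-tuples of words. After symmetrization it depends only on the span $S$ of the tuple, and Möbius inversion writes it as $\sum_{T\supseteq S}\widetilde{\mathbb P}[T]$. The support of the pseudoprobabilities $\widetilde{\mathbb P}[T]$ is then controlled by examining an extremal subspace and transferring mass to larger ones. This succeeds once $\ell$ is large enough to outweigh the number of adjacent subspaces.

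The Fourier coefficients of a singular form are likewise a function on $n$-tuples in an $r$-dimensional space. They depend only on the lattice generated by the tuple and on a congruence class. Modularity supplies partial Fourier constraints, and the degree $n$ takes the place of $\ell$. In Section 3, a transfer of mass to larger lattices shows that the coefficients are square summable, which yields a theta expansion of unspecified level. In Section 4, the functions $f_\Lambda$ serve as pseudoprobabilities. We show that an extremal lattice in their support is always detected by a Fourier coefficient, and this forces its level. Both counting arguments work as soon as $n>r$.

**Bibliographic Note.** The conclusion of Section 3 is Howe's theorem for holomorphic forms, and we claim no novelty for its statement. We prove it to keep the paper self-contained. Attaching polynomials to Fourier coefficients and examining a Fourier–Jacobi coefficient at an extremal lattice are Freitag's ideas. The $L^2$ viewpoint is that of Howe and Li [Li89]. Lifts from overlattices are a standard tool [Bru14, MS22]. The results closest to Lemma 4.1 are those of Montealegre-Mora and Gross [MG21] over finite fields of odd characteristic, and Waldspurger's description of fixed vectors in odd residue characteristic [Wal90]. We state Freitag's problem in terms of lattices rather than matrices, and we bypass his combinatorial lemma rather than prove it.

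## 2 Preliminaries

Throughout, $1\le r<n$ and $e(t)=e^{2\pi it}$. The letter $V$ denotes an $r$-dimensional rational vector space with a positive definite form $(\cdot,\cdot)$, and $Q(x)=(x,x)/2$. Lattices have full rank, and $\det L=\operatorname{covol}(L)^2$. For $X\in V^n$, let $\langle X\rangle$ be the group generated by its entries and let $Q(X)=((x_i,x_j)/2)_{i,j}$. Matrices act on tuples on the right. We say that $X$ *spans* if $\langle X\rangle$ is a lattice.

**Lemma 2.1.** *Let $L$ be a lattice in $V$.*

1. *If $X,Y\in L^n$ generate $L$ and $X\equiv Y \pmod{NL}$, then $Y=XU$ for some $U\in \mathrm{SL}_n(\mathbb Z)$ with $U\equiv I\pmod N$.*
2. *Every generating $n$-tuple of a finite quotient of $L$ lifts to a generating $n$-tuple of $L$.*

*Proof.* After a change of basis in $\mathbb Z^n$, any generating tuple has the form $X=(X_0,0)$ with $X_0$ a basis of $L$.

For (1), write $Y=X_0G$ with $G\equiv(I,0)\pmod N$. Complete $G$ to $U_1\in\mathrm{SL}_n(\mathbb Z)$ by adding $n-r\ge1$ rows. Since $\mathrm{SL}_{n-r}(\mathbb Z)\to\mathrm{SL}_{n-r}(\mathbb Z/N)$ is onto, some $U_2\in\mathrm{SL}_n(\mathbb Z)$ has first rows $(I,0)$ and is congruent to $U_1$. Take $U=U_2^{-1}U_1$.

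For (2), let $Y$ generate the quotient. By Nakayama's lemma, $Y=Xg$ in its $p$-part for some $g\in\mathrm{GL}_n(\mathbb Z_p)$. The last entry of $X$ is zero, so we may rescale the last row of $g$ to get $\det g=1$. Now approximate these matrices simultaneously by one in $\mathrm{SL}_n(\mathbb Z)$. ∎

**Modular forms.** Fix an irreducible polynomial representation $\rho$ of $\mathrm{GL}_n(\mathbb C)$ on $E$, with highest weight $\lambda_1\ge\dots\ge\lambda_n=0$. The trivial representation gives scalar forms. Igusa's group $\Gamma[q,2q]$ consists of the $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma[q]$ for which the diagonals of $ab^t$ and $cd^t$ are divisible by $2q$.

Let $\Gamma_\theta=\Gamma[1,2]$ and $\vartheta(Z)=\sum_{m\in\mathbb Z^n}e(m^tZm/2)$. The group $\Gamma_\theta$ acts on holomorphic $E$-valued functions on the Siegel half-space by
$$(F|\gamma)(Z)=\big(\vartheta(\gamma Z)/\vartheta(Z)\big)^{-r}\rho(cZ+d)^{-1}F(\gamma Z).$$
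Let $\mathcal M$ be the space of functions fixed by some congruence subgroup. Each has an expansion $F=\sum_Ta_F(T)e(\operatorname{tr}TZ)$ over rational positive semidefinite matrices $T$.

Besides the translations $Z\mapsto Z+B$, with $B$ integral, symmetric and of even diagonal, we use two kinds of elements of $\Gamma_\theta$. A matrix $U\in\mathrm{GL}_n(\mathbb Z)$ acts by $(F|U)(Z)=\rho(U^t)F(UZU^t)$. Writing $Z=\left(\begin{smallmatrix}W&z\\z^t&\tau\end{smallmatrix}\right)$ with $\tau\in\mathbb C$, the partial inversion $\iota$ acts by
$$(F|\iota)(Z)=(\tau/i)^{-r/2}\,\rho\begin{pmatrix}I&0\\z^t&\tau\end{pmatrix}^{-1}F\begin{pmatrix}W-zz^t/\tau&z/\tau\\z^t/\tau&-1/\tau\end{pmatrix}.$$

**Theta series.** Let $\mathcal P_V$ be the space of polynomial maps $P\colon V_{\mathbb C}^n\to E$ with $P[Xg]=\rho(g^t)P[X]$ for all $g\in\mathrm{GL}_n(\mathbb C)$. We use square brackets for evaluation. The orbit of a spanning tuple is dense, so evaluation at such a tuple is injective on $\mathcal P_V$.

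Let $\Delta$ be the Laplacian in the last variable $x_n$. The *harmonic forms* are $\mathcal H_V=\mathcal P_V\cap\ker\Delta$. Isometries act on them by $(\sigma P)[X]=P[\sigma^{-1}X]$, and we fix an invariant inner product.

A *test function* on $V^k$ is a function that is supported on $L^k$ and periodic under $M^k$, for some lattices $L$ and $M$. For $k=1$, its Fourier transform is
$$\hat s(y)=\operatorname{covol}(M)^{-1}\sum_{x\in V/M}s(x)e(-(x,y))\quad\text{for } y\in M^*,$$
and is zero elsewhere. This transform is unitary for the norm $\|s\|^2=\operatorname{covol}(M)^{-1}\sum_{x\in V/M}\|s(x)\|^2$. In several variables we transform each variable.

For an integral lattice $\Lambda$, let $\mathcal S_\Lambda=\mathbb C[(\Lambda^*/\Lambda)^n]$, regarded as a space of test functions on $V^n$. Every scalar test function lies in some $\mathcal S_\Lambda$. For a test function $\Phi\colon V^n\to\mathcal H_V$, put
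$$\theta(\Phi)(Z)=\sum_{X\in V^n}\Phi(X)[X]\,e(\operatorname{tr}Q(X)Z).$$

We use the following classical results.

**Fact 2.2.**

1. [Igu64, Mum83] *The group $\Gamma_\theta$ is generated by the above translations, $\mathrm{GL}_n(\mathbb Z)$ and $\iota$. It normalizes $\Gamma[q]$ and $\Gamma[q,2q]$.*
2. [Fre91, AZ95] *Every $\theta(\Phi)$ lies in $\mathcal M$.*
3. [Res75, Fre91] *If $0\ne F\in\mathcal M$, then the largest rank of a matrix $T$ with $a_F(T)\neq0$ is exactly $r$.*

**Lemma 2.3.** *For $X'\in V^{n-1}$ and a test function $s\colon V\to\mathcal P_V$, let $G=\sum_xs(x)[X',x]\,e(\operatorname{tr}Q(X',x)Z)$. Then*
$$G|\iota=\sum_{y\in V}\big(e^{\Delta/(4\pi i\tau)}\hat s(y)\big)[X',y]\;e(\operatorname{tr}Q(X',y)Z).$$

*Proof.* Put $w=X'z$. By the equivariance of elements of $\mathcal P_V$,
$$G|\iota=(\tau/i)^{-r/2}e(\operatorname{tr}Q(X')W)\sum_xs(x)[X',(x-w)/\tau]\;e(-Q(x-w)/\tau).$$
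For a polynomial $p$, completing the square gives
$$\int_{V_{\mathbb R}} p\Big(\frac{x-w}\tau\Big)e\Big(-\frac{Q(x-w)}\tau+(x,y)\Big)dx=(\tau/i)^{r/2}e\big((w,y)+\tau Q(y)\big)\big(e^{\Delta/(4\pi i\tau)}p\big)(y).$$
The lemma follows by Poisson summation. ∎

Let $\chi_B(X)=e(\operatorname{tr}Q(X)B)$. The three kinds of generators of $\Gamma_\theta$ thus act on $\theta(\Phi)$ by replacing $\Phi$ with $\chi_B\Phi$, with $\Phi(\,\cdot\,U^{-1})$, and with its Fourier transform in the last variable. Each operation preserves $\mathcal S_\Lambda$. Hence $\theta(\mathcal S_\Lambda\otimes\mathcal H_V)$ is $\Gamma_\theta$-stable.

**Levels.** Let $q'\in\{q,2q\}$. Let $\mathfrak B$ be the set of symmetric integer matrices with entries divisible by $q$ and diagonal divisible by $q'$. Define
$$\mathcal M(q,q')=\{F\in\mathcal M:\ (F|\gamma)(Z+B)=(F|\gamma)(Z)\text{ for all }\gamma\in\Gamma_\theta,\ B\in\mathfrak B\}.$$
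By Fact 2.2(1), the forms in the two parts of Theorem 1.2 lie in $\mathcal M(q,2q)$ and $\mathcal M(q,q)$, respectively.

An integral lattice $\Lambda$ has *level $(q,q')$* if $q(\Lambda^*,\Lambda^*)\subseteq\mathbb Z$ and $q'Q(\Lambda^*)\subseteq\mathbb Z$. If $X$ generates $\Lambda^*$, this is equivalent to $\chi_B(X)=1$ for all $B\in\mathfrak B$. For such $\Lambda$, the stability above gives
$$\theta(\mathcal S_\Lambda\otimes\mathcal H_V)\subseteq\mathcal M(q,q').\tag{1}$$

## 3 Exact Completeness without Level Constraints

In this section, we prove the following form of Howe's theorem. We first rewrite the Fourier coefficients in terms of lattices and then use the rewriting to construct the theta series.

**Theorem 3.1.** *Every $F\in\mathcal M$ is a finite sum of series $\theta(\Phi)$.*

### 3.1 A Formulation Indexed by Lattices

Fix an even $N$ and let $\Omega=\{y\in V:NQ(y)\in\mathbb Z\}$. A *coefficient system* of level $N$ is a map $\varphi$ from spanning $n$-tuples to a finite-dimensional unitary representation of $O(V)$, subject to the following constraints.

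- **(Support)** $\varphi(X)=0$ unless $\langle X\rangle\subseteq\Omega$.
- **(Congruence)** $\varphi(XU)=\varphi(X)$ for $U\in\mathrm{SL}_n(\mathbb Z)$ with $U\equiv I\pmod N$.
- **(Isometry)** $\varphi(\sigma X)=\sigma\varphi(X)$ for $\sigma\in O(V)$.
- **(Partial Fourier)** For $U\in\mathrm{GL}_n(\mathbb Z)$ and spanning $X'\in V^{n-1}$, the *slice* $x\mapsto\varphi((X',x)U)$ has Fourier transform supported in $\Omega$.

By Lemma 2.1, $\varphi(X)$ depends only on $\langle X\rangle$ and on $X$ modulo $N\langle X\rangle$. The first two constraints make each slice a test function, supported on $N^{-1}\langle X'\rangle^*$ and periodic under $N\langle X'\rangle$.

**Lemma 3.2.** *Let $F$ be fixed by $\Gamma[N]$. For each $V$, there is a unique $\mathcal H_V$-valued coefficient system $\varphi_F$ of level $N$ with $\varphi_F(X)[X]=a_F(Q(X))$.*

*Proof.* Every $F|\gamma$ is also fixed by $\Gamma[N]$, and $a_{F|U}(U^tTU)=\rho(U^t)a_F(T)$. To define $\varphi_F(X)$, we may therefore assume that $X=(X_0,0)$ with $X_0$ a basis.

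The vector $a=a_F(Q(X))$ is fixed by a congruence subgroup of the group of matrices $\left(\begin{smallmatrix}I&*\\0&A\end{smallmatrix}\right)$ with $A\in\mathrm{SL}_{n-r}$. By Zariski density it is fixed by this whole group. The vectors of $E$ fixed by the unipotent radical form the irreducible $\mathrm{GL}_r\times\mathrm{GL}_{n-r}$-module of highest weight $(\lambda_1,\dots,\lambda_r;\lambda_{r+1},\dots,\lambda_n)$. If $a\ne0$, it follows that $\lambda_{r+1}=\dots=\lambda_n=0$, so $\mathrm{GL}_{n-r}$ fixes $a$. By continuity, $\rho(\operatorname{diag}(I,0))a=a$.

For $G\in\mathbb C^{r\times n}$, let $\tilde G$ be $G$ padded with zero rows, and set $\varphi_F(X)[X_0G]=\rho(\tilde G^t)a$. This is the unique element of $\mathcal P_V$ with value $a$ at $X$. Uniqueness gives $\varphi_{F|U}(XU)=\varphi_F(X)$, and hence the congruence constraint. It also gives the isometry constraint. The support constraint follows from the periodicity of $F$.

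Now let $X'$ span, and put $s(x)=\varphi_F(X',x)$. By Fact 2.2(3), the terms of $F$ whose index has upper left block $Q(X')$ add up to the series $G$ of Lemma 2.3. Since $F|\iota$ is invariant under $\tau\mapsto\tau+N$, so is $G|\iota$. Distinct $y$ give distinct frequencies in $z$. Hence, for each $y$, the function
$$\big(e^{\Delta/(4\pi i\tau)}\hat s(y)\big)[X',y]\cdot e(Q(y)\tau)$$
has period $N$. Its first factor is a polynomial in $1/\tau$. Periodicity rules out a pole at $0$, so this factor is constant, and it vanishes unless $y\in\Omega$. Thus $\hat s$ is supported in $\Omega$, and $(\Delta\hat s(y))[X',y]=0$.

For $P\in\mathcal P_V$ and $g=\left(\begin{smallmatrix}A&b\\0&d\end{smallmatrix}\right)$ with $d$ a scalar, differentiation gives $d^2(\Delta P)[Xg]=\rho(g^t)(\Delta P)[X]$. The orbit of $(X',y)$ under such matrices is dense, so $\Delta\hat s(y)=0$. Hence $\hat s$ and $s$ take values in $\mathcal H_V$. Applying this to every $F|U$ completes the proof. ∎

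For a test function $\Phi$ on $V^n$, the rank-$r$ coefficients of $\theta(\Phi)$ are described in the same way by the finite sum
$$\Phi^\natural(X)=\sum_{\sigma\in O(V)}\sigma\,\Phi(\sigma^{-1}X).$$

We now pass to variables indexed by lattices. Given a coefficient system $\varphi$ and a tuple $X$ generating $L$, let $\nu(L)$ be the average of $\|\varphi(XU)\|^2$, where $U$ runs over integral lifts of $\mathrm{SL}_n(\mathbb Z/N)$. By Lemma 2.1, this depends only on $L$.

Let $t(L)$ be the least $t\ge1$ with $tN(L^*,L^*)\subseteq\mathbb Z$, and put
$$\varepsilon(L)=\Big(\frac1t\sum_{x\in\mathbb Z/t}\frac1{\operatorname{ord}(x)}\Big)^{1/4},\qquad t=t(L).$$
Then $\varepsilon(L)<1$ unless $t=1$. Also $\varepsilon(L)^4$ is at most the number of divisors of $t$ divided by $t$. Since $tNL^*\subseteq L$, we have $\det L\le(tN)^r$. Therefore $\varepsilon(L)\to0$ as $\det L\to\infty$.

**Lemma 3.3** (Mass transfer). *For every lattice $L$,*
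$$\nu(L)\le\varepsilon(L)\sum_{x\in V/L}\nu(L+\mathbb Zx).$$

*Proof.* We first show that $\Omega$ has density $\delta\le\varepsilon(L)$ in each coset of $L^*$. Choose $y$ in the coset and $u,v\in L^*$ at random, modulo a sufficiently small sublattice. By Cauchy–Schwarz, the points $y,y+u,y+v,y+u+v$ all lie in $\Omega$ with probability at least $\delta^4$. In that event $N(u,v)\in\mathbb Z$.

The characters $N(u,\cdot)$ of $L^*$ form a group of exponent $t$, which has a cyclic summand of order $t$. The probability that $N(u,v)\in\mathbb Z$ is the mean reciprocal order of such a character. It is therefore at most $\varepsilon(L)^4$.

Let $X'\in V^{n-1}$ generate $L$, and let $s(x)=\varphi((X',x)U)$. The Fourier transform of $\mathbf 1_Ls$ is the average of $\hat s$ over cosets of $L^*$. Since $\hat s$ is supported in $\Omega$, Cauchy–Schwarz and Parseval give $\|\mathbf 1_Ls\|^2\le\varepsilon(L)\|s\|^2$. Averaging over $U$ replaces $\|s(x)\|^2$ by $\nu(L+\mathbb Zx)$. ∎

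Call $L$ *critical* if both $N(L,L)$ and $N(L^*,L^*)$ lie in $\mathbb Z$. Critical lattices have bounded determinant, so they form finitely many isometry classes.

**Corollary 3.4.** *A nonzero coefficient system is nonzero on a tuple generating a critical lattice. In particular, the systems of level $N$ with given values form a finite-dimensional space, which vanishes for all but finitely many $V$.*

*Proof.* Choose $L$ of least determinant with $\nu(L)>0$. Lemma 3.3 reads $\nu(L)\le\varepsilon(L)\nu(L)$, so $t(L)=1$. ∎

### 3.2 Exact Completeness Proof

Let $R=\mathbb Z[1/N]$, $\mathbb Z_N=\prod_{p\mid N}\mathbb Z_p$ and $V_N=V\otimes\mathbb Z_N$. Fix a self-dual $R$-lattice $\mathfrak L\subset V$, such as the $R$-span of a critical lattice.

By a *lattice of $\mathfrak L$* we mean a lattice $L$ with $RL=\mathfrak L$. Taking closures identifies these with the compact open $\mathbb Z_N$-submodules $\bar L$ of $V_N$. We normalize Haar measure by $\operatorname{vol}(\bar L)=1/\operatorname{covol}(L)$. Test functions whose support and period lattices are lattices of $\mathfrak L$ are the same as locally constant, compactly supported functions on $V_N$. The two Fourier transforms agree.

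Let $\mathcal X\subset V_N^n$ be the open set, of full measure, of tuples that generate some $\bar L$. The rational tuples generating a lattice of $\mathfrak L$ are dense in $\mathcal X$, by Lemma 2.1(2). The restriction of a coefficient system $\varphi$ to them extends uniquely to a locally constant function $\varphi_{\mathfrak L}$ on $\mathcal X$. The group $O(\mathfrak L)$ acts freely on $\mathcal X$, and each $\bar L$ has finite stabilizer $O(L)$. Let $\mathcal F$ be a fundamental domain.

**Lemma 3.5.** *The function $\varphi_{\mathfrak L}$ is square integrable on $\mathcal F$ and locally integrable on $V_N^n$.*

*Proof.* Up to a constant, $\int_{\mathcal F}\|\varphi_{\mathfrak L}\|^2$ is the supremum over $K$ of the finite sums
$$\Sigma_K=\sum_{\det L\le K}\frac{\nu(L)}{|O(L)|\operatorname{covol}(L)^n},$$
taken over isometry classes of lattices of $\mathfrak L$.

Let $\kappa=\sum_m m^{r-n}$, summed over the integers $m\ge 1$ whose prime factors divide $N$. This is finite because $n>r$. Choose $K_0$ so that $\varepsilon(L)\le1/(2\kappa)$ whenever $\det L>K_0$, and apply Lemma 3.3 to these terms. Only $x\in N^{-1}L^*\subset\mathfrak L$ contribute.

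Now fix $L'=L+\mathbb Zx$. The pairs $(L,\ x\bmod L)$ that give $L'$ with index $m$ correspond to surjections $L'\to\mathbb Z/m$. There are at most $m^r$ of them, and each has $\operatorname{covol}(L)^{-n}=m^{-n}\operatorname{covol}(L')^{-n}$. Counting orbits of pairs $L\subseteq L'$ in two ways gives
$$\Sigma_K\le\Sigma_{K_0}+\frac1{2\kappa}\cdot\kappa\,\Sigma_K.$$
Hence $\Sigma_K\le2\Sigma_{K_0}$, which proves the first assertion.

For a lattice $L_1$ of $\mathfrak L$, the function $\psi=(\mathbf 1_{L_1^n})^\natural$ is a scalar coefficient system whose level is a power of $N$. Unfolding gives $\int_{\bar L_1^n}\|\varphi_{\mathfrak L}\|=\int_{\mathcal F}\|\varphi_{\mathfrak L}\|\,\psi_{\mathfrak L}$. This is finite by Cauchy–Schwarz. ∎

For an even lattice $\Lambda$ of $\mathfrak L$, let $\Pi_\Lambda$ be the operation of averaging over cosets of $\bar\Lambda^n$ and then restricting to $(\bar\Lambda^*)^n$. It is the orthogonal projection onto functions on $(\Lambda^*/\Lambda)^n$.

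**Lemma 3.6.** *If $\Phi=\Pi_\Lambda\varphi_{\mathfrak L}$, then $\Phi^\natural$ is a coefficient system of level $N$.*

*Proof.* The isometry constraint is automatic. It suffices to check the other three for $\Phi$ itself. The function $Q\bmod\mathbb Z$ is well defined on $\Lambda^*/\Lambda$, and $\Pi_\Lambda$ commutes with $\mathrm{GL}_n(\mathbb Z)$. This gives the support and congruence constraints. It also reduces the partial Fourier constraint to the case $U=I$.

Almost every $X'\in V_N^{n-1}$ generates some $\bar L$, since $n-1\ge r$. Write $X'=Y'g$, where $Y'$ is a rational tuple generating $L$ and $g\in\mathrm{GL}_{n-1}(\mathbb Z_N)$. Put $d=(\det g)^{-1}$, and choose $U\in\mathrm{SL}_n(\mathbb Z)$ congruent to $\operatorname{diag}(g,d)$ modulo $N$. Then
$$\varphi_{\mathfrak L}(X',dx)=\varphi((Y',x)U)\qquad(x\in\mathfrak L).$$
The right side is a slice of $\varphi$, and that slice is supported in $N^{-1}L^*\subset\mathfrak L$. Since $d$ is a unit, the Fourier transform of $\varphi_{\mathfrak L}(X',\cdot)$ is supported where $NQ(y)\in\mathbb Z_N$.

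The one-variable projection onto $\mathbb C[\Lambda^*/\Lambda]$ commutes with the Fourier transform and preserves this support condition. By Lemma 3.5 and Fubini's theorem, each slice of $\Phi$ is zero or an average of such projected slices. ∎

*Proof of Theorem 3.1.* Choose an even $N$ such that $\Gamma[N]$ fixes $F$. Fix $V$, and let $\mathcal C$ be the space of $\mathcal H_V$-valued coefficient systems of level $N$. Let $\mathfrak L_1,\dots,\mathfrak L_k$ represent the isometry classes of $R$-spans of critical lattices in $V$. By Corollary 3.4 and Lemma 3.5,
$$\langle\varphi,\psi\rangle=\sum_j\int_{\mathcal F_j}\langle\varphi_{\mathfrak L_j},\psi_{\mathfrak L_j}\rangle$$
is an inner product on the finite-dimensional space $\mathcal C$.

Suppose that $\varphi\in\mathcal C$ is orthogonal to every element of $\mathcal C$ of the form $\Phi^\natural$. Let $\Lambda$ be an even lattice of $\mathfrak L=\mathfrak L_j$, and let $\Phi=\Pi_\Lambda\varphi_{\mathfrak L}$. An inclusion between self-dual $R$-lattices is an equality. Hence $(\Phi^\natural)_{\mathfrak L_i}=0$ for $i\ne j$, and only $\sigma\in O(\mathfrak L)$ contribute to $(\Phi^\natural)_{\mathfrak L}$. Lemma 3.6 and unfolding give
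$$0=\langle\varphi,\Phi^\natural\rangle=\int_{V_N^n}\langle\varphi_{\mathfrak L},\Phi\rangle=\|\Phi\|^2.$$
As $\Lambda$ can be arbitrarily small, $\varphi_{\mathfrak L}=0$. This holds for every $j$, so $\varphi=0$.

Thus on each $V$ we have $\varphi_F=\Phi_V^\natural$ for some test function $\Phi_V$, which we take to be zero for all but finitely many $V$. The form $F-\sum_V\theta(\Phi_V)$ has no coefficient of rank $r$, so it vanishes by Fact 2.2(3). ∎

## 4 Exact Completeness at a Fixed Level

### 4.1 A Pseudoprobability Formulation

Let $\Lambda$ be integral and let $D=\Lambda^*/\Lambda$, with its nondegenerate $\mathbb Q/\mathbb Z$-valued pairing. Integral overlattices $\Lambda'$ correspond to subgroups $H\le D$ with $H\subseteq H^\perp$, and they satisfy $\mathcal S_{\Lambda'}\subseteq\mathcal S_\Lambda$.

Let $\mathcal S_\Lambda^{\rm new}$ be the orthogonal complement of all $\mathcal S_{\Lambda'}$ with $\Lambda'\ne\Lambda$. Explicitly, $f$ is new if and only if
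$$\sum_{Y\in X+H^n}f(Y)=0\qquad\text{whenever }0\ne H\subseteq H^\perp\text{ and }X\in(H^\perp)^n.\tag{2}$$
It suffices to impose (2) for $H$ of prime order. By induction on $\det\Lambda$,
$$\mathcal S_\Lambda=\sum_{\Lambda'\supseteq\Lambda\text{ integral}}\mathcal S^{\rm new}_{\Lambda'}.\tag{3}$$

A test function therefore has the form $\Phi(X)=\sum f_\Lambda(X)$, where only lattices with $\Lambda^*\supseteq\langle X\rangle$ contribute. This is the counterpart of the pseudoprobability expansion in [CJJ23].

One difference matters. A nonzero $f_\Lambda$ may vanish on every tuple that generates $\Lambda^*$, so it cannot simply be read off from $\Phi$. The next lemma shows that it becomes visible after a modular transformation.

**Lemma 4.1.** *Let $0\ne f\in\mathcal S_\Lambda^{\rm new}$. Then there is a symmetric integer matrix $B$ with even diagonal such that $\widehat{\chi_Bf}$ is nonzero at some tuple generating $\Lambda^*$.*

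*Proof.* By Lemma 2.1(2), it is enough to find a tuple generating $D$. We have
$$\chi_B(X)=e\Big(\sum_i\tfrac12B_{ii}(x_i,x_i)+\sum_{i<j}B_{ij}(x_i,x_j)\Big).$$
Choose the integers $B_{ii}/2$ and $B_{ij}$ uniformly at random modulo the exponent of $D$. The mean of $\chi_B(X)\overline{\chi_B(Y)}$ is then $1$ if $X$ and $Y$ have the same Gram matrix modulo $\mathbb Z$, and $0$ otherwise.

In this proof we use the counting measure on $D^n$. We will show that the Hermitian form
$$\mathcal E(f)=\mathbb E_B\sum_{Y\text{ generates }D}\big|\widehat{\chi_Bf}(Y)\big|^2$$
is positive definite on $\mathcal S_\Lambda^{\rm new}$.

Decompose $D$ into its $p$-parts. The Fourier transform, the indicator of generating tuples and the space defined by (2) all factor as tensor products. By the Chinese remainder theorem, so does the average over $B$. A tensor product of positive definite forms is positive definite. We may therefore assume that $D$ is a $p$-group generated by $r$ elements.

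A tuple fails to generate $D$ exactly when it lies in $(H^\perp)^n$ for some subgroup $H=\langle h\rangle$ of order $p$. There are at most $(p^r-1)/(p-1)$ such subgroups. Fix one. Call $X$ and $Y$ equivalent if $Y-X\in H^n$ and they have the same Gram matrix modulo $\mathbb Z$. By Parseval,
$$\mathbb E_B\sum_{Y\in(H^\perp)^n}\big|\widehat{\chi_Bf}(Y)\big|^2=p^{-n}\sum_{\text{classes }\mathcal K}\Big|\sum_{X\in\mathcal K}f(X)\Big|^2.\tag{4}$$

**Claim 4.2.** *Every class $\mathcal K$ either has at most two elements or satisfies $\sum_{X\in\mathcal K}f(X)=0$.*

*Proof of Claim 4.2.* Let $X\in\mathcal K$. Define elements of $\mathbb F_p$ by $\eta_i=p\,(h,x_i)$ and $c=p\,(h,h)$. For $\xi\in\mathbb F_p^n$, the tuple $(x_i+\xi_ih)_i$ lies in $\mathcal K$ if and only if
$$\xi_i\eta_j+\xi_j\eta_i+c\,\xi_i\xi_j=0\qquad\text{for all }i,j.$$

If $c=0$ and $\eta=0$, then $H\subseteq H^\perp$, $X\in(H^\perp)^n$ and $\mathcal K=X+H^n$. The sum vanishes by (2).

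Otherwise, let $\xi$ be a nonzero solution. Fixing an index $i$ with $\xi_i\neq0$ shows that $\eta=t\xi$ for a scalar $t$. The equations then reduce to $2t+c=0$. We have $t\ne0$, since $t=0$ would force $\eta=0$ and $c=0$. Thus $t=-c/2$ if $p$ is odd, and $t=1$ if $p=2$. In both cases $\xi=\eta/t$ is the only nonzero solution. ∎

By the claim, the right side of (4) is at most $2p^{-n}\|f\|^2$. Summing over $H$ gives
$$\mathcal E(f)\ge\Big(1-\frac{2(p^r-1)}{(p-1)p^n}\Big)\|f\|^2.$$
Since $n\ge r+1$, the constant is positive for every prime, including $p=2$. ∎

### 4.2 Exact Completeness Proof

For an integral lattice $\Lambda$ in $V$, let $\mathcal N(\Lambda)=(\mathcal S_\Lambda^{\rm new}\otimes\mathcal H_V)^{O(\Lambda)}$. We now state our main result in full. It contains Theorems 1.2 and 1.3.

**Theorem 4.3.** *Let $1\le r<n$. The map*
$$\theta\colon\bigoplus_\Lambda\mathcal N(\Lambda)\longrightarrow\mathcal M,$$
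*with $\Lambda$ running over the isometry classes of integral lattices of rank $r$, is an isomorphism. The summands for which $\Lambda$ has level $(q,q')$ map onto $\mathcal M(q,q')$.*

*Proof.* Applying an isometry to $\Phi$ does not change $\theta(\Phi)$. Surjectivity therefore follows from Theorem 3.1 and (3), after averaging each component over $O(\Lambda)$.

Now let $F=\sum\theta(f_{\Lambda'})$ with some component nonzero. Let $\Lambda$ have the largest determinant among the lattices with nonzero component. We claim that
$$a_{F|\gamma}(Q(X))\ne0\quad\text{for some }\gamma\in\Gamma_\theta\text{ and some }X\text{ generating }\Lambda^*.\tag{5}$$

Apply Lemma 4.1 to a nonzero coordinate of $f_\Lambda$ to obtain $B$ and $X$. Let $\gamma$ be the translation by $B$ followed by the partial inversions in all $n$ variables. Then $F|\gamma=\sum\theta(g_{\Lambda'})$ with $g_{\Lambda'}=\widehat{\chi_Bf_{\Lambda'}}$. Each $g_{\Lambda'}$ is $O(\Lambda')$-equivariant and supported on $(\Lambda'^*)^n$, and $g_\Lambda(X)\ne0$.

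A tuple in $\Lambda'^*$ with the same Gram matrix as $X$ generates a copy of $\Lambda^*$. This forces $\det\Lambda'\ge\det\Lambda$, with equality only if $\Lambda'\cong\Lambda$. By the choice of $\Lambda$, only its own component contributes to the coefficient at $Q(X)$. Hence
$$a_{F|\gamma}(Q(X))=|O(\Lambda)|\cdot g_\Lambda(X)[X].$$
This is nonzero because evaluation at $X$ is injective. So (5) holds, and in particular $\theta$ is injective.

Finally, the summands of level $(q,q')$ map into $\mathcal M(q,q')$ by (1). Conversely, let $F\in\mathcal M(q,q')$. After subtracting these components, we may assume that no lattice in its expansion has level $(q,q')$. If $F\neq0$, take $\Lambda$, $\gamma$ and $X$ as in (5). The periodicity of $F|\gamma$ gives $\chi_B(X)=1$ for all $B\in\mathfrak B$. Since $X$ generates $\Lambda^*$, the lattice $\Lambda$ has level $(q,q')$, a contradiction. ∎

## 5 On Dimension Related Properties

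The dimension of $\mathcal N(\Lambda)$ can be computed by Möbius inversion. For $\sigma\in O(\Lambda)$, let $\mu_\sigma$ be the Möbius function of the finite poset of $\sigma$-stable integral lattices containing $\Lambda$. Let $(\Lambda'^*/\Lambda')^\sigma$ denote the group of fixed points of $\sigma$.

**Theorem 5.1.** *For $1\le r<n$,*
$$\dim\mathcal M(q,q')=\sum_\Lambda\frac1{|O(\Lambda)|}\sum_{\sigma\in O(\Lambda)}\operatorname{tr}(\sigma\mid\mathcal H_{\mathbb Q\Lambda})\sum_{\Lambda'}\mu_\sigma(\Lambda,\Lambda')\,\big|(\Lambda'^*/\Lambda')^\sigma\big|^n.$$
*Here $\Lambda$ runs over the finitely many classes of integral lattices of rank $r$ and level $(q,q')$, and $\Lambda'$ runs over the poset above.*

*Proof.* We first show that the sum (3) is direct. In a nontrivial relation, choose $\Lambda'$ of largest determinant with nonzero component. Apply the transformation of Lemma 4.1 to all terms, and evaluate at the resulting generating tuple of $\Lambda'^*$. Only the term of $\Lambda'$ survives, and it is nonzero. This is a contradiction.

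An isometry $\sigma$ permutes the summands of (3), and it acts on $\mathcal S_\Lambda$ by permuting $(\Lambda^*/\Lambda)^n$. Taking traces gives
$$\big|(\Lambda^*/\Lambda)^\sigma\big|^n=\sum_{\Lambda'\supseteq\Lambda,\ \sigma\Lambda'=\Lambda'}\operatorname{tr}(\sigma\mid\mathcal S_{\Lambda'}^{\rm new}).$$
The same identity holds with any member of the poset in place of $\Lambda$. By Möbius inversion, $\operatorname{tr}(\sigma\mid\mathcal S_\Lambda^{\rm new})$ is the innermost sum in the statement. Averaging characters over $O(\Lambda)$ gives $\dim\mathcal N(\Lambda)$, and Theorem 4.3 concludes the proof. ∎

**Example 5.2.** Let $q$ be odd and $r$ even. The lattices of level $(q,q)$ are the even lattices of level dividing $q$, and their theta series are modular on $\Gamma[q]$ with trivial multiplier [AZ95]. So $\mathcal M(q,q)$ is exactly the usual space of forms on $\Gamma[q]$.

Take scalar forms with $n=3$, $r=2$ and $q=9$. The lattices are $A_2$ and its rescaling $A_2(3)$. The latter has a single proper integral overlattice, which is isometric to $A_2$, and its Möbius term cancels the contribution of $A_2$. What remains is the number of orbits of the dihedral group of order $12$ on $D^3$, where $D$ is the discriminant group of $A_2(3)$ and has order $27$. This number is
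$$\frac{27^3+1+2\cdot3^3+2+3\cdot9^3+3\cdot3^3}{12}=1834.$$

## 6 Conclusion

We showed that singular Siegel modular forms of a given level are spanned by theta series of that level whenever $r<n$. We also showed that all relations among these series come from isometries and overlattices. The proof expands a form into components indexed by lattices and then detects an extremal component by a single Fourier coefficient.

Two questions remain. Freitag also treats Hilbert–Siegel forms [Fre94], and we have not carried out our argument over number fields. It would also be interesting to decide his combinatorial lemma itself for $r<n<2r$, since our proof goes around it.
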